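# Automata Theory Meets Poincaré–Bendixson: Temporal Logic Verification of Planar Polynomial Systems in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the verification of planar polynomial systems against temporal logic specifications over semialgebraic regions and an unbounded time horizon. We first show that every such system on a bounded domain has an exact finite-state model: up to stuttering, its traces form an ω-regular language. We then give a procedure that takes a Büchi automaton of bad behaviors and a tolerance $\varepsilon$. It either proves that no trajectory is bad or proves that some $\varepsilon$-perturbed trajectory is bad. Its running time is polynomial in the degree and bit size of the system, the size of the automaton, and $\log(1/\varepsilon)$. Nothing is assumed about equilibria, limit cycles or structural stability. The procedure replaces polynomial barrier certificates, whose degree can be exponential in the same parameters, by compressed words.

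## I. Introduction

We give a sound and robustly complete method for verifying planar polynomial systems against arbitrary ω-regular specifications, and we prove that it runs in polynomial time. The method cuts the plane into polynomially many cells, in each of which one Taylor polynomial describes the flow. From the two ends of each cell edge it follows approximate trajectories that no true trajectory can cross. Their itineraries, which we call *barrier words*, may be exponentially long but have short descriptions. Every true behavior respects the barrier words, and every behavior that respects them belongs to a slightly perturbed system.

Wongpiromsarn, Topcu and Lamperski [1] combined Büchi automata with barrier certificates to verify nonlinear systems. They identified two difficulties with finite abstractions: incompleteness and state explosion. Their own method avoids an explicit abstraction but remains incomplete. Richer certificates have since been proposed [2]. Completeness can be recovered under a robustness margin $\varepsilon$, both for safety [3], [4] and for temporal logic [5]. The general constructions, however, use grids whose size is at least a power of $1/\varepsilon$. When $\varepsilon$ is exponentially small, robust reachability lies in PSPACE [6] and is PSPACE-complete for general classes of dynamics [7]. Even in the plane, finding an approximate cycle is PSPACE-complete if the vector field is given by a circuit [8]. Polynomial differential equations can be integrated in time polynomial in the length of the trajectory [9], but the relevant length here may be exponential.

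Planarity is known to give decidability for piecewise constant dynamics and polygonal inclusions, where cycles can be accelerated in closed form [10], [11]. It also makes the limit sets of structurally stable flows computable [12]. On the other hand, a linear spiral can already fail to have a finite bisimulation [13].

The main contribution of this paper is to address both difficulties for all planar polynomial systems, a class that includes the running example of [1]. Theorem 1 shows that an exact finite abstraction always exists. Theorem 2 shows that an abstraction accurate to $2^{-k}$ can be computed and model checked in time polynomial in $k$ and the input size. We know of no earlier polynomial-time verification result for this class, even for safety.

Several ingredients have precedents. Cell decompositions adapted to a planar field, with their successor maps, appear in [14]. Lie derivatives were used as abstraction predicates in [15]. Barrier words are a form of kneading sequence [16]. Long iterates near a parabolic point were computed quickly in [17], and Newton interpolation of near-identity maps is studied in [18], [19].

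Sections II and III give the preliminaries and state the results. Section IV proves Theorem 1, and Sections V–VII prove Theorem 2. Section VIII discusses limitations. Section IX uses the running example to separate the method from polynomial barrier certificates.

## II. Preliminaries

A system $\mathbb D$ consists of a differential equation
$$\dot x=f(x),\qquad f=(P,Q),$$
with polynomials $P,Q$, a semialgebraic domain $\mathcal X\subseteq[-1,1]^2$, and a semialgebraic region $[\![p]\!]\subseteq\mathcal X$ for each $p$ in a finite set $\Pi$ of propositions. A *trajectory* is a solution $x:[0,\infty)\to\mathcal X$. For $a\in2^\Pi$, let $[\![a]\!]$ be the set of points of $\mathcal X$ at which exactly the propositions in $a$ hold. The case $f\equiv0$ is trivial, so after exchanging coordinates if necessary we assume $P\not\equiv0$.

### A. Traces

**Definition 1.** A word $a_0a_1\ldots$ is a *trace* of a trajectory $x$ if $[0,\infty)$ can be partitioned into consecutive nonempty bounded intervals $I_0,I_1,\ldots$, possibly single points, with $x(I_j)\subseteq[\![a_j]\!]$. The set of all traces is $\mathit{Trace}(\mathbb D)$.

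This is the notion used in [1], except that we also constrain $x$ between two equal letters, so that a repetition cannot hide a visit to another region.

**Definition 2.** A word $a_0a_1\ldots$ is an *$\varepsilon$-trace* if there are a Lipschitz curve $y$ and times $0=t_0\le t_1\le\cdots\to\infty$ such that
$$|\dot y-f(y)|\le\varepsilon\ \text{ almost everywhere},\qquad \operatorname{dist}(y(t),[\![a_j]\!])\le\varepsilon\ \text{ for }t\in[t_j,t_{j+1}].$$
These words form a set $\mathit{Trace}_\varepsilon(\mathbb D)\supseteq\mathit{Trace}(\mathbb D)$.

The system *satisfies* a formula $\varphi$ of linear temporal logic (LTL) if all its traces do. The words violating $\varphi$ are accepted by a nondeterministic Büchi automaton (NBA) of size $2^{O(|\varphi|)}$. Formulas without the next operator are invariant under *stuttering*, that is, finite repetition of letters [20].

### B. Cell Decompositions

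We use two standard facts [21], [22]. For a fixed number of variables, real quantifier elimination and cylindrical algebraic decomposition take time polynomial in the bit size of the densely encoded input. For arbitrary real coefficients, the number of cells is polynomial in the number and degrees of the polynomials. In particular, only polynomially many sets $[\![a]\!]$ are nonempty. All our formulas have a bounded number of variables.

A *decomposition* of the box $\mathcal B=[-2,2]^2$ has the following form. Vertical *walls* cut $\mathcal B$ into slabs, and graphs of functions of $x_1$ cut each slab into open *faces*. Finitely many *vertices*, including the ends of the graphs, cut the walls into open segments. These segments and the graphs are the *edges*. Faces, edges and vertices are the *cells*, and $m$ denotes their number.

Starting from a cylindrical decomposition and adding polynomially many walls, we arrange that:

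1. some prescribed semialgebraic sets are unions of cells, and $P$ and $Q$ have constant sign on each cell;
2. every graph is analytic and monotone;
3. every edge is either *transversal* to $f$ everywhere or transversal nowhere.

Thus $P\ne0$ on faces. A nontransversal edge consists of equilibria or lies on a single solution.

**Lemma 1** (Poincaré–Bendixson; see [23, Ch. VII]). *The successive points at which a solution meets a transversal edge form a monotone sequence along that edge.*

**Lemma 2.**

*(a) Any two points $z,z'$ in the closure of a face are joined within that closure by a path of length at most $2|z-z'|$.*

*(b) Let $\sigma_1,\ldots,\sigma_j$ be distinct faces such that, cyclically, a transversal edge leads from each to the next in the direction of $f$. Then each of $P,Q$ is positive on one of these faces and negative on another.*

*Proof.* (a) Clamp the segment $zz'$ vertically between the lower and upper graphs. Since these are monotone, the resulting path is monotone in both coordinates.

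(b) Mark a point of each face on the vertical midline of its slab. Join consecutive marks by a vertical segment if they lie in the same slab, and otherwise by an $x_1$-monotone arc through the given wall edge. A face entered and left through walls uses opposite walls, since $P$ has constant sign on it. We therefore obtain a simple closed curve.

Each graph can be crossed in only one direction, so the curve uses at least two slabs. In the rightmost slab it arrives in a face with $P>0$, moves vertically, and leaves from a face with $P<0$. It thus crosses a transversal graph on which $P=0$. On that graph, and hence on the adjacent faces, the sign of $Q$ is the direction of the vertical motion. The same holds in the leftmost slab. A simple closed curve traverses a leftmost and a rightmost vertical segment in opposite directions, so $Q$ takes both signs. ∎

## III. Problem Formulation

**Problem statement:** Given $\mathbb D$ and an NBA $\mathcal A$ describing the bad behaviors, determine whether $\mathcal A$ accepts a trace of $\mathbb D$.

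Our first result concerns the exact problem and allows real coefficients.

**Theorem 1.** *Let $\mathbb D$ be described by $s$ polynomials of degree at most $d$. There are $(sd)^{O(1)}$ triples $(u,v,w)$ of finite words such that, up to stuttering, the traces of $\mathbb D$ are exactly the suffixes of the words $u^nvw^\omega$, $n\ge0$. In particular, for each fixed $\mathbb D$, the set of next-free LTL formulas that $\mathbb D$ satisfies is decidable.*

For the second result, the coefficients are rational, the polynomials are densely encoded, and the sets are given by quantifier-free formulas. Let $S$ be the total bit size of $\mathbb D$.

**Theorem 2.** *Given $\mathbb D$ and $\varepsilon=2^{-k}$, one can compute in time $(S+k)^{O(1)}$ a description of an ω-regular language $L$ with*
$$\mathit{Trace}(\mathbb D)\subseteq L\subseteq\mathit{Trace}_\varepsilon(\mathbb D).\tag{1}$$
*Given also an NBA $\mathcal A$, one can decide in time $(S+k+|\mathcal A|)^{O(1)}$ whether $\mathcal A$ accepts a word of $L$.*

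**Corollary 1.** *For an LTL formula $\varphi$, one can correctly report, in time $2^{O(|\varphi|)}(S+k)^{O(1)}$, either that $\mathbb D$ satisfies $\varphi$ or that some $2^{-k}$-trace violates $\varphi$.*

**Example 1.** Let $\mathcal X$ be the unit disc, let $N$ be a positive integer, and let
$$\dot x_1=-x_1/N-x_2,\qquad \dot x_2=x_1-x_2/N.$$
In polar coordinates $(\varrho,\theta)$, the quantity $\vartheta=\theta+N\ln\varrho$ is conserved modulo $2\pi$. Put $[\![p_0]\!]=\{(1,0)\}$. Let $[\![p_1]\!]$ consist of one of the points $(\pm\frac12,0)$, chosen so that $\vartheta$ there is at distance at least $\pi/2$ from $2\pi\mathbb Z$. The specification is $\square(p_0\Rightarrow\square\neg p_1)$. The input has $O(\log N)$ bits, while a trajectory needs about $N/9$ turns to halve its radius.

## IV. Representative Sets of Trajectories

Take a decomposition in which $\mathcal X$ and the regions are unions of cells. An *orbit* is a nonconstant solution restricted to a maximal time interval on which it stays in $\mathcal B$. By analyticity it changes cells finitely often in bounded time. Its *itinerary* is its sequence of cells, up to shift, with a mark at each end where it leaves $\mathcal B$.

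**Proposition 1.** *There are $O(m^3)$ itineraries. In each direction, each of them is finite or ultimately periodic.*

*Proof.* Let $\mathcal E$ be the union of the transversal edges. If the orbit from $z\in\mathcal E$ enters a face and next meets the boundary of that face in $\mathcal E$, call the new point $\Phi(z)$. By transversality, $\Phi$ is a homeomorphism between open subsets of $\mathcal E$.

For edges $e,e'$, the set $e\cap\Phi^{-1}(e')$ is an interval. Indeed, two orbit arcs from $e$ to $e'$, together with subarcs of these edges, bound a compact disc without equilibria. Both coordinates are monotone along solutions in this disc. Every solution entering it must therefore leave, and it can leave only through $e'$.

Let $C\subset\mathcal E$ consist of the endpoints in $\mathcal E$ of these intervals and of their images, together with the points whose next or previous contact with a face boundary is a vertex. Then $|C|=O(m^2)$. On each component of $\mathcal E\setminus C$, all orbits do the same thing next: they go to one particular edge, stay in the face forever, or leave $\mathcal B$. The same is true backward in time.

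A nonperiodic orbit visits each vertex, nontransversal edge and point of $C$ at most once. By Lemma 1, its crossings of an edge $e$ eventually lie in one component of $e\setminus C$. From some time on, each edge therefore determines the next. This proves ultimate periodicity, and the backward direction is symmetric.

Call an orbit *critical* if it meets $C$, a vertex or a nontransversal edge. There are $O(m^2)$ critical orbits. Let $\Gamma$ be the closure in $\mathcal E$ of their crossing points. By Lemma 1, taking the closure adds only $O(m^3)$ points. Call the components of $\mathcal E\setminus\Gamma$ *gaps*. Both $\Phi$ and $\Phi^{-1}$ preserve $\Gamma$ where defined, and each is defined on all of a gap or on none of it. Hence they map gaps onto gaps. All points of a gap thus share one itinerary, which is also that of the image gap.

Suppose an endpoint $z\in\mathcal E$ of a gap lies on a critical orbit. Iterating $\Phi$ or $\Phi^{-1}$ takes $z$ to a point of $C$, because an orbit enters a nontransversal edge only through a vertex. The same iterate takes the gap to a gap adjacent to that point. So every gap shares its itinerary with a gap adjacent to a point of $C$, an added point, or an end of an edge. There are $O(m^3)$ such gaps.

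An orbit that meets no gap is critical, passes through an added point, or stays in one face. These cases contribute $O(m^3)$ further itineraries. ∎

*Proof of Theorem 1.* Keep the itineraries that do not leave $\mathcal B$ in forward time and eventually lie in $\mathcal X$. In each, delete everything up to the last cell outside $\mathcal X$, if there is one. Replace cells by their letters, and repeat a final letter forever. By Proposition 1, the suffixes of each resulting sequence have the stated form. Equilibria contribute at most $m$ words $a^\omega$. The resulting finite automaton decides every stutter-invariant formula. ∎

## V. Algebraic Bounds on the Flow through a Face

We turn to Theorem 2. Put $\delta=\varepsilon/4$ and $T=8/\delta$. Let $\Lambda\ge1$ be an integer of polynomial bit size that bounds $|f|$ and $\|Df\|$ on $[-3,3]^2$. For an integer $r\ge7$, put
$$\tau=\frac{\delta}{4\Lambda^2},\qquad \eta=2^{-r},\qquad \kappa=60\Lambda T\eta .$$
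Let $\mathcal L$ be the Lie derivative along $f$. Choose an integer $K_0$, polynomial in $S,k,r$, such that $2^{-K_0}T^r\le\eta/2$ and $|\mathcal L^jx_i|\le2^{K_0}$ on $\mathcal B$ for $j\le r$. From now on we use a decomposition adapted to the following sets:

- the set $\{|f|\le\delta\}$;
- the open $\delta$-neighborhood of each nonempty $[\![a]\!]$;
- the sets $\{\mathcal L^jx_i\le\pm2^l\}$ for $i=1,2$, $1\le j\le r$ and $|l|\le K_0$.

Since $m$ is polynomial in $S,k,r$, we can fix $r$, polynomial in $S+k$, so that
$$(m+2)\kappa\le\delta\tau.\tag{2}$$

A face is *slow* if $|f|\le\delta$ on it, and *fast* otherwise. Both coordinates are monotone along a solution in the closure of a face. A solution therefore stays in the closure of a fast face for time at most $T$. Although $T$ is exponentially large, one Taylor step covers the whole stay.

**Lemma 3.** *For each fast face $\sigma$, one can compute in polynomial time a polynomial map $\pi(z,t)$ with $\pi(z,0)=z$ such that $|x(t)-\pi(x(0),t)|\le\eta$ for every solution with $x([0,t])\subseteq\overline\sigma$.*

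*Proof.* Fix a coordinate $x_i$ and put $\phi_j=\mathcal L^jx_i$. If $|\phi_j|\le2^{-K_0}$ on $\overline\sigma$ for some $j\le r$, the Taylor polynomial in $t$ of degree $j-1$ has error at most $2^{-K_0}T^j\le\eta/2$.

Otherwise each $\phi_j$, $1\le j\le r$, has constant sign on $\overline\sigma$ and satisfies $c_j\le|\phi_j|\le2c_j$ there for some $c_j>0$. Along the solution, $x_i$ varies by at most $4$ and $\phi_j$ varies by at most $c_j$. Hence $c_1t\le4$ and $c_{j+1}t\le c_j$, so $c_rt^r\le4$. The Taylor polynomial of degree $r-1$ has error at most $8/r!\le\eta/2$. ∎

Parametrize each closed transversal edge by $[0,1]$, proportionally to $\ell^1$ arclength, from left to right as seen along the flow. Since edges are monotone, this parametrization is semialgebraic and $8$-Lipschitz. The transversal edges on the boundary of a face are its *entry* and *exit* edges.

**Lemma 4.** *The closed entry edges of a fast face $\sigma$ form an arc, and so do its closed exit edges. Parametrize the two arcs by concatenating their edges. There is an increasing homeomorphism $h$ from the entry arc to the exit arc such that each $s$ is joined to $h(s)$ by a solution arc $\lambda_s\subseteq\overline\sigma$, possibly a single point.*

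*Proof.* Say $P>0$ on $\sigma$. The face is filled by disjoint solution arcs with both ends on its boundary. All but finitely many run from an entry edge to an exit edge. The edges on the left side are all entry edges unless $P$ vanishes identically on that wall. The same holds for exit edges on the right side.

The exit set can thus be disconnected only if the top and bottom are both exit edges and the right side is a segment on which $P=0$. That segment contains no equilibrium, so it is part of a solution that continues backward out of $\overline\sigma$. Nearby solutions in $\sigma$ must then have entered through the top or the bottom, a contradiction. The entry set is treated symmetrically.

The solution arcs give an order-preserving bijection between cofinite subsets of the two boundary arcs. It extends to a homeomorphism $h$. The missing arcs $\lambda_s$ are limits of the others. ∎

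The *defect* of a continuous curve $\gamma$ is the diameter of the range of
$$t\mapsto\gamma(t)-\int_0^tf(\gamma).$$
Passing to a subarc or attaching solution arcs does not increase it. Appending a path of length $b$, traversed fast enough, increases it by at most $2b$.

**Lemma 5.** *For each fast face $\sigma$, one can compute in polynomial time nondecreasing semialgebraic maps $g^-\le h\le g^+$ from the entry arc to the exit arc with the following property. The relation*
$$g^-(s)-\eta\le y\le g^+(s)+\eta\tag{3}$$
*between entry points $s$ and exit points $y$ is closed, and whenever it holds, a curve in $\overline\sigma$ of defect at most $\kappa$ leads from $s$ to $y$.*

*Proof.* Let $z,z'$ be the points with parameters $s,y$, and write $\pi(\cdot)=\pi(z,\cdot)$. Put $(s,y)\in E$ if there is $t\in[0,T]$ such that $|\pi(t)-z'|\le\eta$ and, for all $t'\in[0,t]$,
$$\operatorname{dist}(\pi(t'),\overline\sigma)\le\eta,\qquad \Big|\pi(t')-z-\int_0^{t'}f(\pi)\Big|\le(1+\Lambda T)\eta .$$
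The set $E$ is compact, semialgebraic and computable in polynomial time. By Lemma 3 it contains the graph of $h$. Define
$$g^+(s)=\max\{y:(s_0,y)\in E,\ s_0\le s\},\qquad g^-(s)=\min\{y:(s_0,y)\in E,\ s_0\ge s\}.$$
These maps are upper and lower semicontinuous, respectively, so (3) is closed.

Let $(s_0,y_0)\in E$. Sample the corresponding arc $\pi$ so finely that it moves by at most $\eta$ between samples. Replace the samples by nearest points of $\overline\sigma$ and join these by Lemma 2(a). The resulting curve stays within $8\eta$ of $\pi$, so its defect is at most $18(1+\Lambda T)\eta$. Append a path of length at most $4\eta$ to reach $y_0$. This gives a curve $\gamma$ in $\overline\sigma$ from $s_0$ to $y_0$ of defect at most $44\Lambda T\eta$.

Now let $h(s)\le y\le g^+(s)$, and choose $(s_0,y_0)\in E$ with $s_0\le s$ and $y\le y_0$. The endpoints of $\lambda_s$ and $\gamma$ interleave or coincide on the boundary of the disc $\overline\sigma$, so the two curves meet. Follow $\lambda_s$ to a meeting point and then follow $\gamma$. For the same reason, this new curve meets $\lambda_{h^{-1}(y)}$. Switch to that arc to reach $y$ with no increase in defect. The case $g^-(s)\le y\le h(s)$ is symmetric. Finally, changing $y$ by at most $\eta$ adds at most $16\eta$ to the defect. ∎

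The maps $g^\pm$ need not be close to $h$. We use only that they enclose $h$ and that everything between them is nearly feasible.

## VI. Barrier Words for Invalidating Substrings

### A. Accelerating a Cycle

Let $g_0,\ldots,g_{\ell-1}:[0,2]\to[0,1]$ be nondecreasing semialgebraic functions, and let $J_0,\ldots,J_{\ell-1}\subseteq[0,2]$ be semialgebraic sets. Indices are read modulo $\ell$. An *$\eta$-orbit* is a sequence with
$$g_n(s_n)\le s_{n+1}\le g_n(s_n)+\eta .$$

**Lemma 6.** *Given these data and $s_0\in\eta\mathbb Z\cap[0,1]$, one can do one of the following in time polynomial in their size and $\log(1/\eta)$:*

*(i) report correctly that some infinite $\eta$-orbit from $s_0$ has $s_n\in J_n$ for all $n$;*

*(ii) output $N$ and $s_N$ for some $\eta$-orbit with $s_n\in J_n$ for $n<N$ and $s_N\notin J_N$.*

*Proof.* We use integers $q\ge3$ and $R$ and a small power of two $\xi$. The quantities $q$, $R$ and $\log(1/\xi)$ are polynomials in the input size, determined by the estimates below. Put $\hat g_i=g_i+\eta/2$. A *plain step* applies $\hat g_i$ and rounds up to $\xi\mathbb Z$. A *turn* consists of $\ell$ steps.

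*The algorithm.* A round starts at the current point $x$ and computes $q+1$ turns of plain steps $y_0=x,y_1,\ldots$. If some $y_j\notin J_j$, the first such value gives (ii). If $|y_{j+\ell}-y_j|\le\eta/4$ for some $j\le\ell$, then replacing $y_{j+\ell}$ by $y_j$ closes the $\eta$-orbit and gives (i).

Otherwise, for $i<\ell$, let $p_i$ be the polynomial of degree at most $q$ with $p_i(t)=y_{i+t\ell}$ for $t=0,\ldots,q$. Put $p_\ell(t)=p_0(t+1)$. By quantifier elimination and root isolation, find the least integer $t\ge0$ at which one of the conditions
$$p_i(t)\in J_i,\qquad g_i(p_i(t))\le p_{i+1}(t)\le g_i(p_i(t))+\eta\qquad(i<\ell)\tag{4}$$
fails. If there is none, report (i). Otherwise $t\ge q$. Append these $t$ turns to the $\eta$-orbit and start the next round at $p_0(t)$. This value lies in $\xi\mathbb Z\cap[0,2]$, so bit sizes do not grow. After $R$ rounds, report (i).

Only this last report needs justification. Suppose that the constructed sequence has $s_n\le s_{n+\ell}$ and $s_{n+1}\ge s_{n+\ell+1}$ for some $n$. Then
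$$g_n(s_{n+\ell})\le s_{n+1}\le g_n(s_{n+\ell})+\eta,$$
so the orbit can be closed and (i) is true. The reverse inequalities have the same effect. It therefore suffices to bound the number of rounds when all differences $s_{n+\ell}-s_n$ have the same strict sign. In that case each of $y_0,\ldots,y_\ell$ moves monotonically, by more than $\eta/4$, from one round to the next.

We use the following count.

> $(*)$ Let $Z\subset\mathbb C$ be finite and nonempty, and let $M\ge1$. A monotone sequence in $[0,2]$ with steps longer than $\eta/4$ has $O(M|Z|\log(M/\eta))$ steps $y\to y'$ with $|y'-y|\ge\operatorname{dist}(y,Z)/M$.

Indeed, for each nearest point in $Z$, there are $O(1)$ terms within distance $\eta$ and $O(M)$ such steps in each larger dyadic range of distances.

*Singular rounds.* There are sets $Z_i\subset\mathbb C$ of polynomial cardinality, containing $0$, $2$ and the boundary of $J_i$, and a polynomially bounded $K\ge1$, with the following property. On each disc centered in $[0,2]$ that misses $Z_i$, the function $g_i$ extends holomorphically. The extension is either constant or satisfies $e^{-K}\le|g_i'|\le e^K$ at all points at distance at least $\eta/2$ from $Z_i$.

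To see this, take squarefree algebraic equations over $\mathbb Z$, of polynomial size, for the pieces of $g_i$ and the nonzero pieces of $g_i'$. Add to $Z_i$ the breakpoints and the zeros of the discriminants and of the highest and lowest nonzero coefficients. A nonzero integer polynomial of degree $b$ has modulus at least $(\eta/2)^b$ at distance at least $\eta/2$ from its zeros. Cauchy's root bound now gives $K$.

Put $d_i=\operatorname{dist}(y_i,Z_i)$. Call a round *singular* if, for some $i<\ell$, either $d_i\le\eta$ or $g_i$ is constant near $y_i$. Each point of $Z_i$ accounts for $O(1)$ such rounds. Each constant piece accounts for at most one, since it fixes $y_{i+1}$. So there are polynomially many singular rounds.

*A disc of holomorphy.* Consider a nonsingular round starting at $x$, and put $M=100K\ell$. The Borel–Carathéodory inequality gives
$$\big|\log\big(g_i'(z)/g_i'(y_i)\big)\big|\le\frac1{10\ell}\qquad\text{for }|z-y_i|\le d_i/M.$$
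Put
$$H_i=\hat g_{i-1}\circ\cdots\circ\hat g_0,\qquad c_i=\prod_{j<i}g_j'(y_j),\qquad \rho=\min_{i<\ell}\frac{d_i}{16Mc_i}.$$
For small $\xi$, induction on $i$ shows that on $|z-x|\le8\rho$ the maps $H_0,\ldots,H_\ell$ are holomorphic and satisfy
$$|\log(H_i'/c_i)|\le\tfrac1{10},\qquad |H_i-y_i|\le0.6\,d_i/M\qquad(i<\ell).\tag{5}$$
Write $H=H_\ell$ and $F=H-\mathrm{id}$. All these maps are bounded by $A=e^{K+2}$ on the disc, and $|F(x)|\ge\eta/5$.

Let $Z$ consist of $x$ and the zeros of $F$ in $|z-x|\le4\rho$. By Jensen's formula there are $O(\log(A/\eta))$ such zeros $\zeta$, counted with multiplicity. Landau's lemma [24, §3.9, Lemma α] gives
$$\Big|\frac{F'}{F}(z)-\sum_\zeta\frac1{z-\zeta}\Big|=O\Big(\frac{\log(A/\eta)}{\rho}\Big)\qquad\text{for }|z-x|\le2\rho .$$
Hence there is a polynomially bounded $M'\ge1$ such that, for real $x'\notin Z$ with $|x'-x|\le\rho$,
$$|F(z)/F(x')-1|\le\tfrac12\qquad\text{for }|z-x'|\le\rho':=\operatorname{dist}(x',Z)/M'.\tag{6}$$

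*Progress of a round.* We claim that a round that starts at such an $x'$ and does not terminate the algorithm advances by at least $\rho'/100$. We have $|F(x')|\ge\eta/5$. Put $\mu=\frac32|F(x')|$ and $n=\lfloor\rho'/(12\mu)\rfloor\le1/\eta$. If $n=0$, the first turn already advances far enough.

Otherwise, the iterates $H^t(x')$ for $t\le n$ stay within $\rho'/12$ of $x'$. Define $\Delta G=G\circ H-G$. For $1\le j\le n$, apply Cauchy's estimate $j$ times, shrinking the radius by $\rho'/j\ge2\mu$ each time. This gives
$$|\Delta^jH_i(x')|\le A(2\mu j/\rho')^j.$$
In Newton's formula
$$H_i(H^t(x'))=\sum_{j\le t}\binom tj\Delta^jH_i(x'),\qquad t=0,\ldots,n,$$
the $j$th term is therefore at most $A(2e\mu n/\rho')^j\le A2^{-j}$ in modulus.

Apart from rounding, $p_i(t)$ is the sum of the terms with $j\le q$. Rounding errors grow by a factor of at most $e^K$ per plain step, and by a factor of at most $(2n+1)^q$ in the interpolation. Choose first $q$ and then $\xi$ so that
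$$|p_i(t)-H_i(H^t(x'))|\le\frac{\eta e^{-K}}{10M}\qquad(t=0,\ldots,n).$$
By (5), the values $p_i(t)$ then lie within $d_i/M$ of the values $y_i$ of the round at $x$. That interval is contained in $J_i$, and $g_i$ is $e^K$-Lipschitz on it. So (4) holds for all $t<n$. By (6), the round advances by at least
$$n|F(x')|/2-\eta/1000\ge\rho'/72-\eta/1000\ge\rho'/100.$$

*Counting rounds.* Call the rounds from $x$ until the starting point leaves $[x-\rho,x+\rho]$ an *epoch*. By the claim and $(*)$, an epoch has polynomially many rounds. Let $i$ attain the minimum defining $\rho$. Plain steps are monotone, so (5) shows that $y_i$ moves by at least $d_i/(20M)$ during a complete epoch. Applying $(*)$ to each $Z_i$ bounds the number of epochs polynomially. The rounds split into epochs and singular rounds, so their total number has a polynomial bound. We take $R$ larger than this bound. ∎

### B. Barrier Words

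Let $\mathcal G$ be the directed graph whose nodes are the faces and one node for the exterior of $\mathcal B$. Its arcs are the transversal edges, directed by $f$, and one loop at each slow face. There are at most $m$ arcs. A *path* is a sequence of consecutive arcs, and a *cycle* is a closed path with distinct arcs. Write $\sigma(e)$ for the head of an arc $e$. A path has a *change* wherever an arc is followed by a different arc than at its previous occurrence.

For each $e$ with $\sigma(e)$ fast, we construct a *right barrier* as follows. Start at the right endpoint of $e$. From an entry point $s$ of a fast face, move to an exit point in $[g^+(s),g^+(s)+\eta]$, and record an exit edge whose closure contains it. Stop if this edge does not lead to a fast face. Also stop once more than $m^2$ changes have been counted, and in that case call the barrier *truncated*. The recorded path, beginning with $e$, is the *barrier word* $W^+(e)$. Left barriers and their words $W^-(e)$ are defined symmetrically, using the left endpoint and $[g^-(s)-\eta,g^-(s)]$.

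**Lemma 7.** *Barriers can be chosen so that their words are computable in polynomial time as products of polynomially many arcs and powers $u^n$ of cycles, with $n$ in binary or $n=\omega$.*

*Proof.* Consider a right barrier. Take single steps, rounding $g^+(s)$ up to $\eta\mathbb Z$ within a closed edge containing it. Within $m$ steps the barrier stops or completes a cycle $u=e_0\ldots e_{\ell-1}$.

Let $G_i$ be the map $g^+$ of $\sigma(e_i)$, in coordinates in which $e_i$ and $e_{i+1}$ are both $[0,1]$. Extend it to $[1,2]$ by the constant $G_i(1)$. Apply Lemma 6 to the maps $G_i$ clamped to $[0,1]$, with $J_i=G_i^{-1}([0,1])$. Replacing each $s_n$ by $\min(s_n,1)$ turns the $\eta$-orbit into a continuation of the barrier.

In case (i), the word ends with $u^\omega$. In case (ii), the next single step leaves the cycle, and we count one change. We then repeat the construction. It is repeated at most $m^2+1$ times. ∎

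The following finite words are *forbidden*:

- $e_0\ldots e_ne'$, where $e_0\ldots e_ne_{n+1}$ is a prefix of a right barrier word and $e'$ is an exit edge of $\sigma(e_n)$ to the right of $e_{n+1}$;
- the symmetric words for left barriers;
- every truncated barrier word.

A path is *admissible* if it has no forbidden substring. An orbit is *regular* if it avoids all vertices and nontransversal edges.

**Lemma 8.** *The sequence of edges crossed by a regular orbit is admissible.*

*Proof.* Suppose the orbit crosses a prefix $e_0\ldots e_n$ of $W^+(e_0)$. Since $h$ is increasing and $h\le g^+$, each of its crossing points, including the next one, is at or to the left of the corresponding point of the barrier. Its next edge is therefore not to the right of $e_{n+1}$. Left barriers are symmetric.

For an edge leading to a fast face, the next edge is a monotone function of the crossing point. By Lemma 1, each such edge accounts for fewer than $m$ changes. So no truncated word occurs. ∎

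### C. Soundness and Completeness

Let $\operatorname{lab}(\sigma)$ be the set of letters $a$ such that $\sigma$ lies in the open $\delta$-neighborhood of $[\![a]\!]$. It contains every $a$ for which $[\![a]\!]$ meets $\overline\sigma$. The exterior has no labels. An infinite path $e_0e_1\ldots$ *carries* a word $a_0a_1\ldots$ if there are indices $0=j_0\le j_1\le\cdots\to\infty$ such that
$$a_j\in\operatorname{lab}(\sigma(e_i))\qquad\text{whenever }j_i\le j\le j_{i+1}.$$

**Proposition 2.** *The set $L$ of words carried by admissible paths satisfies (1).*

*Proof.* *Soundness.* Let $x$ be a trajectory. Only finitely many orbits are not regular. We can therefore choose regular orbits $x^n$ that start in faces, satisfy $x^n(0)\to x(0)$, and stay in the interior of $\mathcal B$ during $[0,n]$.

Associate a timed path with $x^n$. At time $0$, record the edge through which it entered its face if that face is fast, and the loop otherwise. Then record each edge it crosses, and a loop at each positive integer time at which it lies in a slow face. Forbidden words contain no loops, so this path is admissible by Lemma 8.

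Consecutive recorded times differ by at most $T$. Along a nonconstant solution, the direction of $f$ turns at rate at most $\Lambda$. By Lemma 2(b), returning to a face requires a turn through at least $\pi/2$. Hence at most $m$ edges are crossed in any time interval of length $1/\Lambda$.

A diagonal subsequence now gives an admissible path $e_0e_1\ldots$ and times $0=\theta_0\le\theta_1\le\cdots\to\infty$ with $x([\theta_i,\theta_{i+1}])\subseteq\overline{\sigma(e_i)}$. Given a trace of $x$ with intervals $I_j$, define $j_i$ by $\theta_i\in I_{j_i}$. These indices show that the path carries the trace.

*Completeness.* Let an admissible path $e_0e_1\ldots$ carry $a_0a_1\ldots$. Consider a maximal stretch of indices $i_0\le i<i_1\le\infty$ for which $\sigma(e_i)$ is fast. A *chain* is a sequence of points on the closed edges $e_{i_0},e_{i_0+1},\ldots$ in which consecutive points satisfy (3). We construct nonempty intervals $[\alpha_i,\beta_i]$ on these edges with two properties:

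- every point of $[\alpha_i,\beta_i]$ ends a chain;
- $\alpha_i$ and $\beta_i$ are the current points of a left and a right barrier, each of which has followed the path since it started.

Begin with the whole of $e_{i_0}$. At an index $i<i_1$, neither barrier stops, because $\sigma(e_i)$ is fast and truncated words are forbidden. Their next points satisfy
$$\alpha'\le h(\alpha_i)\le h(\beta_i)\le\beta'.$$
Each $y\in[\alpha',\beta']$ is related by (3) to $\alpha_i$, to $\beta_i$, or to a point $h^{-1}(y)$ between them.

By admissibility, the edge recorded for $\alpha'$ is $e_{i+1}$ or lies to its left, and the edge recorded for $\beta'$ is $e_{i+1}$ or lies to its right. So $[\alpha',\beta']$ meets the closed edge $e_{i+1}$, and we take the intersection as the next interval. If the stretch continues, a barrier that has left the path is replaced by the one starting at the corresponding endpoint of $e_{i+1}$. This completes the induction. Thus a chain spans each stretch. For an infinite stretch this follows by compactness, since (3) is closed.

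Join consecutive chain points by the curves of Lemma 5. During each visit to a slow face, move between the required points within its closure, at speed at most $\delta$ and for time at least $1$. We obtain a continuous curve $\gamma$ whose $i$th visit, during $[\theta_i,\theta_{i+1}]$, lies in $\overline{\sigma(e_i)}$.

We claim that any $m+1$ consecutive visits last at least $2\tau$. This is clear if one of them is slow. Otherwise a face repeats, and by Lemma 2(b) each of $P,Q$ vanishes somewhere on this part of $\gamma$. Where $P=0$ we have $|Q|\ge\delta$, so this part has diameter at least $\delta/\Lambda$. If its duration is $t$, its diameter is at most $\Lambda t+(m+1)\kappa$. The claim follows from (2).

Consequently $\theta_i\to\infty$, and a time interval of length $\tau$ meets at most $m+2$ visits. On such an interval, $w(t)=\gamma(t)-\int_0^tf(\gamma)$ varies by at most
$$2\delta\tau+(m+2)\kappa\le3\delta\tau.$$
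Let $\tilde w$ interpolate $w$ linearly between the multiples of $\tau$, and put $y=\gamma-w+\tilde w$. Then $y$ is Lipschitz, and
$$|y-\gamma|\le3\delta\tau\le\delta/\Lambda,\qquad |\dot y-f(y)|\le|\dot{\tilde w}|+\Lambda|y-\gamma|\le4\delta=\varepsilon .$$
Set $t_0=0$ and $t_j=\theta_i$ for $j_i<j\le j_{i+1}$. During $[t_j,t_{j+1}]$, the curve $\gamma$ lies in closures of faces labeled $a_j$, so $y$ is within $2\delta$ of $[\![a_j]\!]$. The word is therefore an $\varepsilon$-trace. ∎

## VII. Verification Procedure

It remains to search the admissible paths without expanding the barrier words. A *compressed automaton* is a finite automaton on infinite words in which every infinite run accepts and each transition is labeled by a set
$$\{vu^nv':n_1\le n\le n_2\}$$
of nonempty words. The bounds are written in binary, and $n_2=\infty$ is allowed.

**Lemma 9.** *A compressed automaton accepting exactly the infinite admissible paths can be computed in polynomial time.*

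*Proof.* We compress the Aho–Corasick automaton [25]. Let $\mathcal P$ consist of the finite prefixes of barrier words and all words of length at most one. For a finite path $v$, let $\operatorname{st}(v)$ be its longest suffix in $\mathcal P$. Every forbidden word is a member of $\mathcal P$ followed by one arc. So if $v$ is admissible, then $\operatorname{st}(v)$ and $e$ determine both $\operatorname{st}(ve)$ and whether $ve$ is an admissible path. The *outcome* of $v$ is $\operatorname{st}(v)$ if $v$ is admissible, and failure otherwise.

For a cycle $u$, a *$u$-run* is a maximal substring that is also a substring of $u^\omega$. A word is *deep* if its last $2m$ arcs lie in one such run. By Lemma 7, only polynomially many words of $\mathcal P$ are not deep. The admissible ones are our states, and the empty word is initial.

*Computing an outcome.* Let $v$ be a product of polynomially many arcs and powers of cycles. We can compare a barrier word $W$ with $v$ from a given position in polynomial time. Indeed, two powers either disagree within $2m$ arcs or agree until one of them ends.

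For a starting position inside a $u$-run at which the first arc of $W$ occurs, let $b$ be the remaining length of that run. Let $b'$ be the length of the initial $u$-run of $W$. If $b\ne b'$, the agreement ends after $\min(b,b')$ arcs, and what follows in each word depends only on whether $b<b'$. It therefore suffices to examine the largest $b<b'$, the value $b=b'$, and the smallest $b>b'$. So outcomes are computable in polynomial time.

*Transitions.* Let $v$ be a state and let $ve$ be admissible. If $\operatorname{st}(ve)$ is not deep, add a transition labeled $e$. Otherwise let $u$ be its cycle, rotated to continue $ve$. The path either follows $u$ forever or leaves it at the end of a word
$$v_n=ve\,u^nu'e',$$
where $u'$ is a proper prefix of $u$ and $u'e'$ is not a prefix of $u$. The word $v_n$ is not deep, because one of its last $2m$ arcs occurs there with two different successors. Its outcome is thus a state or failure.

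Fix $u'$ and $e'$, and let $\nu$ be the length of the run of $v_n$ that precedes $e'$. We claim that $v_n$ and $v_{n+1}$ have the same outcome if $\nu>3m$ and no barrier word has a $u$-run whose length is within $3m$ of $\nu$.

Consider a substring of either word that is forbidden or is a suffix in $\mathcal P$. If it has at most $\nu-m$ arcs in the run, it occurs in both words, and a suffix remains a suffix. Otherwise the corresponding run in its barrier word $W$ has length at least $\nu-m$, and hence more than $\nu+3m$. So $W$ continues along $u$ past the position of $e'$. The substring is then not a suffix in $\mathcal P$. It must end in $e'$ and be forbidden because $e'$ lies on the wrong side of the next arc of $u$. Inserting or deleting one copy of $u$ gives a suffix of the other word that is forbidden for the same reason. This proves the claim.

The values of $n$ therefore split into polynomially many computable intervals of constant outcome. Add one transition for each interval whose outcome is not failure. By the same argument, $veu^\omega$ is admissible exactly when $veu^n$ is, where $n$ exceeds $3m$ plus the largest finite length of a $u$-run in a barrier word. In that case, add a transition labeled $e$ to a new state with a loop labeled $u$. ∎

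The complete procedure is as follows.

1. Compute the decomposition of Section V and the maps $g^\pm$ of Lemma 5.
2. Compute the barrier words by Lemma 7.
3. Compute the compressed automaton of Lemma 9.
4. Test whether it accepts a path carrying a word accepted by $\mathcal A$. If it does not, report that $\mathbb D$ is correct. Otherwise, report that a bad $\varepsilon$-trace exists.

*Proof of Theorem 2.* Steps 1–3 take polynomial time. The automaton and the labels describe $L$, which is ω-regular and satisfies (1) by Proposition 2.

For step 4, build an automaton $\mathcal A'$ over the arcs of $\mathcal G$. Its state stores a state of $\mathcal A$ and the last letter read. Initially, one letter has been read. On an arc $e$, it checks that the stored letter is in $\operatorname{lab}(\sigma(e))$ and lets $\mathcal A$ read a possibly empty word over this set. The transition is accepting if $\mathcal A$ enters an accepting state while doing so. Graph search computes $\mathcal A'$ in polynomial time. It has a run with infinitely many accepting transitions exactly on the paths that carry a word accepted by $\mathcal A$.

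For a word $v$, let the matrix $M_v$ record, for each pair of states of $\mathcal A'$, whether there is no run on $v$ between them, a run, or a run with an accepting transition. Under the natural product and maximum, a compressed transition has matrix
$$M_v\,M_u^{n_1}\,(I\vee M_u)^{n_2-n_1}\,M_{v'}.$$
The exponent $n_2-n_1$ can be capped at twice the number of states, and the powers are computed by repeated squaring. Step 4 is then a search for a reachable accepting cycle in a graph of polynomial size. ∎

## VIII. Discussion

### A. Sources of Incompleteness

A report of correctness always holds for the unperturbed system. The procedure can miss a true specification only if an $\varepsilon$-trace violates it. Definition 2 perturbs the labels as well as the dynamics, so the specification must also tolerate small errors at region boundaries.

Theorem 1 has no such gap, but it is not uniform: we do not compute its automaton from the coefficients. Doing so would require deciding whether a solution passes exactly through a given point, which is a zero test for transcendental numbers. We leave this open.

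### B. Computational Complexity

The exponent in Theorem 2 is an absolute constant. It is large, because of the nested uses of quantifier elimination, and we do not claim that the procedure is practical as it stands. The bound holds in the worst case, including stiff systems, curves of equilibria, saddle connections and multiple limit cycles. Neither proof locates or counts limit cycles.

### C. Comparison to Explicit Discretization

A planar grid of mesh $\varepsilon$ has on the order of $4^k$ cells, whereas our abstraction has size polynomial in $k$. Two facts account for the difference. Lemma 3 allows faces that are large compared with the required precision. Barrier words retain information across arbitrarily many faces, so the size of the faces creates no behavior beyond the tolerance. Like the method of [1], ours works by invalidating substrings, but it handles substrings of exponential length.

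### D. Possible Extensions and Future Work

Planarity is essential to Lemmas 1, 2 and 5, and our results do not cover higher dimensions. In the plane, the next question is whether control synthesis for ω-regular objectives has a similar bound. There a path may cross the same edge in both directions, and the argument for barrier words no longer applies.

## IX. Example

Consider Example 1 with $\varepsilon\le1/(100N^2)$. An $\varepsilon$-perturbed solution satisfies $\dot\varrho\le-1/(4N)$ whenever $\varrho\ge1/3$. A passage from the $\varepsilon$-neighborhood of $[\![p_0]\!]$ to that of $[\![p_1]\!]$ would therefore stay in $\varrho\ge1/3$ and last at most $3N$. In this region $|\nabla\vartheta|\le6N$. The values of $\vartheta$ at the two points would then differ, modulo $2\pi$, by at most
$$18N^2\varepsilon+12N\varepsilon<\pi/2,$$
a contradiction. So every $\varepsilon$-trace satisfies the specification, and the procedure verifies it in time $(\log N)^{O(1)}$.

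Now let $B$ be a polynomial barrier certificate as in [1, Lemma 1]. Then $B\le0$ on the forward orbit of $[\![p_0]\!]$, and $B>0$ on the backward orbit of $[\![p_1]\!]$ in $\mathcal X$. These two spirals alternate along the segment $\{0\}\times(\frac12,1)$, and each meets it at least $N\ln2/(2\pi)-1$ times. For small $c>0$, the polynomial $B-c$ changes sign between consecutive meeting points. Hence
$$\deg B\ge N/5-3,$$
which is exponential in the size of the input.

## X. Conclusions

A planar polynomial system on a bounded domain has only polynomially many maximal itineraries through semialgebraic regions, and therefore has an exact finite-state model. A sound model accurate to $k$ bits can be constructed and checked against any Büchi automaton in polynomial time. The construction combines a decomposition by Lie derivatives, the acceleration of monotone cycles, and compressed barrier words. Uniform exact verification and efficient controller synthesis in the plane are left open.
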